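\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\la{\lambda}
\newcommand\Zw{{\mathbf w}}
\newcommand\Zx{{\mathbf x}}
\newcommand\Zz{{\mathbf z}}
\DeclareMathOperator\real{Re}
\DeclareMathOperator\imag{Im}

\title{A short proof of the Guo--Mohar bound\\ on the Hermitian spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Mohar proved that the spectral radius of the Hermitian adjacency matrix of a digraph is at most three times its largest eigenvalue, and that the factor three is best possible. We derive this bound from the triangle inequality by splitting an eigenvector into four non-negative vectors. The proof is a single chain of inequalities, and it applies to every Hermitian matrix whose quadratic form is non-negative on non-negative vectors. We also give a short proof, without computation, of their classification of the digraphs with spectral radius less than $\sqrt3$.
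\end{abstract}

\section{Introduction}
\label{sec:intro}

It is a classical consequence of the Perron--Frobenius theorem that the largest eigenvalue of an undirected graph is also its spectral radius. For the \emph{Hermitian adjacency matrix} of a digraph, introduced by Liu and Li \cite{LiuLi} and by Guo and Mohar \cite{GuoMohar}, the two numbers may differ. Nevertheless, Guo and Mohar \cite[Theorem~5.6]{GuoMohar} showed that every digraph $X$ satisfies
\[
   \la_1(X)\le\rho(X)\le 3\la_1(X),
\]
and that neither inequality can be improved. Our main purpose is to give a simpler proof of this theorem.

The original proof writes the matrix as $H=A+L$, where $A$ is real and $L$ is purely imaginary. It compares $\la_1(A)$ with $\la_1(H)$, applies the Perron--Frobenius theorem to $A$, uses the symmetry of the spectrum of $L$, and balances the resulting estimates against $\rho/3$. Samanta and Kannan \cite{SamantaKannan} carried this argument over to gain graphs whose gains have non-negative real part. A second proof, the closest to ours among those we know, is due to Mohar \cite[Theorem~3.2]{Mohar}. He expands the quadratic form at an eigenvector $\Zz$ into three sums and distinguishes two cases according to their size. In one case he evaluates the form at the entrywise absolute values of $\real\Zz$ and $\imag\Zz$, and in the other at $\overline{\Zz}$.

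In Section~\ref{sec:radius} we estimate $\la_1-\la_n$ instead, where $\la_n$ is the smallest eigenvalue. The matrix $\la_1I-H$ is positive semidefinite, so it defines a seminorm, and the triangle inequality reduces the problem to non-negative vectors, for which it is trivial. We do not decompose the matrix, and we need no Perron--Frobenius theorem, no conjugation symmetry and no cases. The proof also explains the constant: a complex vector has four non-negative pieces, and $3=4-1$. Splitting a real vector into its positive and negative parts is an old device. It goes with the theorem of Haynsworth and Hoffman \cite{HaynsworthHoffman} that the spectral radius of a real copositive matrix is an eigenvalue, and Theorem~\ref{thm:main} may be viewed as the complex counterpart of their result.

Guo and Mohar also determined the digraphs whose spectrum lies in $(-\alpha,\alpha)$ for $\alpha\le\sqrt3$. Section~\ref{sec:small}, which is independent of Section~\ref{sec:radius}, contains a short proof of that result.

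\section{Definitions}
\label{sec:defn}

Let $X$ be a digraph with $n\ge1$ vertices and no loops. Two opposite arcs form a \emph{digon}, and an arc that is in no digon is a \emph{single arc}. Undirected edges of a mixed graph are treated as digons. In the \emph{underlying graph} $\Gamma(X)$, two vertices are adjacent when some arc joins them, and $d(u)$ denotes the degree of $u$ in this graph.

The \emph{Hermitian adjacency matrix} $H=H(X)$ has entries
\[
H_{uv}=\begin{cases}
 1 & \text{if $u$ and $v$ are joined by a digon;}\\
 i & \text{if $uv$ is a single arc;}\\
 -i & \text{if $vu$ is a single arc;}\\
 0 & \text{otherwise.}
\end{cases}
\]
For any Hermitian matrix of order $n$, we write $\la_1\ge\cdots\ge\la_n$ for its eigenvalues and $\rho=\max\{\la_1,-\la_n\}$ for its \emph{spectral radius}. For $H(X)$ we also write $\la_j(X)$ and $\rho(X)$.

A vector is \emph{non-negative} if its entries are non-negative real numbers. We call a Hermitian matrix $H$ \emph{copositive} if $\Zx^*H\Zx\ge0$ for every non-negative vector $\Zx$. This holds whenever all entries of $H$ have non-negative real part, because $\Zx^*H\Zx$ is real and so
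\begin{equation}
\label{eq:copositive}
   \Zx^*H\Zx=\sum_{u,v}(\real H_{uv})\,\Zx(u)\Zx(v)\ge0.
\end{equation}
In particular, $H(X)$ is copositive.

\section{Spectral radius}
\label{sec:radius}

We begin with the extremal example from \cite{GuoMohar}. The digraph $K_4'$ is a directed $4$-cycle together with digons on both diagonals.

\begin{proposition}
\label{prop:K4}
The eigenvalues of $K_4'$ are $1,1,1,-3$.
\end{proposition}

\begin{proof}
Number the vertices along the cycle and let $\Zw=(1,i,-1,-i)^T$. Then $H(K_4')=I-\Zw\Zw^*$. This matrix sends $\Zw$ to $-3\Zw$ and fixes every vector orthogonal to $\Zw$.
\end{proof}

\begin{theorem}
\label{thm:main}
Every copositive Hermitian matrix $H$ satisfies $\la_1\le\rho\le3\la_1$. In particular, for every digraph $X$,
\[
   \la_1(X)\le\rho(X)\le3\la_1(X),
\]
and each of these bounds is attained by a digraph with $\rho(X)>0$.
\end{theorem}

\begin{proof}
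Since $\la_1I-H$ is positive semidefinite, it equals $B^*B$ for some matrix $B$. For every non-negative vector $\Zx$ we have
\begin{equation}
\label{eq:piece}
   \|B\Zx\|^2=\la_1\|\Zx\|^2-\Zx^*H\Zx\le\la_1\|\Zx\|^2.
\end{equation}
Let $\Zz$ be a unit eigenvector for $\la_n$. Taking the positive and negative parts of $\real\Zz$ and of $\imag\Zz$, write
\[
   \Zz=\Zx_1-\Zx_2+i\Zx_3-i\Zx_4,
\]
where each $\Zx_j$ is non-negative and $\sum_j\|\Zx_j\|^2=\|\real\Zz\|^2+\|\imag\Zz\|^2=1$. The triangle inequality, the Cauchy--Schwarz inequality and \eqref{eq:piece} give
\[
   \la_1-\la_n=\|B\Zz\|^2
   \le\Bigl(\sum_{j=1}^4\|B\Zx_j\|\Bigr)^2
   \le4\sum_{j=1}^4\|B\Zx_j\|^2
   \le4\la_1.
\]
Hence $\la_1\ge0$ and $-\la_n\le3\la_1$, so that $\la_1\le\max\{\la_1,-\la_n\}\le3\la_1$.

A single arc has $\rho=\la_1=1$, while $K_4'$ has $\rho=3$ and $\la_1=1$.
\end{proof}

Equality also occurs with arbitrarily large spectral radius. Replacing each vertex by $m$ pairwise non-adjacent copies turns $H$ into $H\otimes J_m$, where $J_m$ is the all-ones matrix, and thus multiplies both $\la_1$ and $\rho$ by $m$. Such expansions of $K_4'$ were studied by Wissing and van Dam \cite{WissingvanDam}.

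By \eqref{eq:copositive}, Theorem~\ref{thm:main} allows multiple edges and non-negative weights. It also contains the versions of the bound $\rho\le3\la_1$ in \cite{Mohar} and \cite{SamantaKannan}, since the matrices in those statements have entries with non-negative real part. If $H$ is real, then $\Zz$ can be chosen real and two pieces suffice. The same chain then reads $\la_1-\la_n\le2\la_1$, which is the conclusion $\rho=\la_1$ of Haynsworth and Hoffman.

\section{Digraphs with small spectral radius}
\label{sec:small}

The classification in \cite[Section~9]{GuoMohar} is obtained by interlacing from computed tables of spectra, covering all digraphs on three vertices and all digraphs whose underlying graph is $C_4$ or $C_5$. It has since been extended to $\rho<2$ in \cite{GuoMohar2} and to $\rho\le2$ in \cite{Yuan,GavrilyukMunemasa}. For the threshold $\sqrt3$, it is enough to look at the entries of $H^2$. This is a familiar tool for integral matrices with small eigenvalues; see, for instance, McKee and Smyth \cite{McKeeSmyth}.

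Call a digraph a \emph{negative quadrangle} if its underlying graph is a $4$-cycle $uxvy$ and $H_{ux}H_{xv}H_{vy}H_{yu}=-1$. Since the four entries have modulus $1$, this is equivalent to
\begin{equation}
\label{eq:cancel}
   H_{ux}H_{xv}+H_{uy}H_{yv}=0.
\end{equation}
If the cycle has $f$ forward and $b$ backward single arcs, then the product of the four entries is $i^{f-b}$. So the condition says that $\{f,b\}$ is $\{3,1\}$ or $\{2,0\}$, and it does not depend on how the cycle is traversed. There are therefore three negative quadrangles. They arise from the directed $4$-cycle by reversing one arc, by turning two consecutive arcs into digons, or by turning two opposite arcs into digons.

\begin{theorem}[\cite{GuoMohar}]
\label{thm:sqrt3}
A digraph $X$ has $\rho(X)<\sqrt3$ if and only if each of its components is a negative quadrangle or has as its underlying graph a path on at most four vertices.
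\end{theorem}

\begin{proof}
We may assume that $\Gamma(X)$ is connected. Suppose that $\rho(X)<\sqrt3$, so that $M=3I-H^2$ is positive definite. Its diagonal entries $3-d(u)$ are positive, and hence $\Gamma(X)$ is a path or a cycle. If $u$ and $v$ are distinct vertices of degree $2$, then the principal minor $1-|M_{uv}|^2$ is positive. As $M_{uv}$ is a Gaussian integer, it must vanish, that is,
\[
   \sum_x H_{ux}H_{xv}=0.
\]
In particular, $u$ and $v$ cannot have exactly one common neighbour. This excludes all paths on five or more vertices and all cycles other than $C_4$. For $C_4$, the displayed equation is \eqref{eq:cancel}.

Conversely, a negative quadrangle has $H^2=2I$ by \eqref{eq:cancel}, so its spectral radius is $\sqrt2$. If $\Gamma(X)$ is a path $v_1\dots v_n$, let $D$ be the diagonal unitary matrix whose $j$th diagonal entry is $\prod_{k<j}H_{v_kv_{k+1}}$. Then $DHD^*$ is the adjacency matrix of the undirected path. For $n=1,2,3,4$, its spectral radius is $0$, $1$, $\sqrt2$, $\frac12(1+\sqrt5)$, respectively, and these numbers are less than $\sqrt3$.
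\end{proof}

The proof lists the spectral radius of every possible component, and so it settles the question for each $\alpha$ with $0\le\alpha\le\sqrt3$. The spectrum of $X$ lies in $(-\alpha,\alpha)$ precisely when every component is one of those in Theorem~\ref{thm:sqrt3} and its listed spectral radius is less than $\alpha$.

\end{document}
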